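# A short proof of the generalized Poincaré–Birkhoff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno and van Koert proved that Hamiltonian twist maps of suitable Liouville domains have interior periodic points of arbitrarily large minimal period. We give a short proof that works in all dimensions at once. We extend the map arbitrarily and compose its iterate with a fast radial twist. The indices of the new orbits are then read off from one Lagrangian subspace containing the Reeb vector. The proof uses no estimates on the extension, no local Floer homology and no spectral sequence.

## 1. Introduction

### The theorem

Let $(W,\lambda)$ be a connected Liouville domain of dimension $2n$. Put $B=\partial W$, $\alpha=\lambda|_B$ and $\xi=\ker\alpha$. Let $R$ be the Reeb field of $\alpha$ and $\rho^t$ its flow. The completion is $\widehat W=W\cup_B E$, where $E=[1,\infty)\times B$ carries the form $r\alpha$. Note that $E$ contains $B$. We use the convention $\iota_{X_H}d\lambda=-dH$, so a function $f(r)$ generates the flow $(r,b)\mapsto(r,\rho^{tf'(r)}(b))$.

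A *Hamiltonian twist map* $\tau:W\to W$ is the time-one map of a $C^2$ Hamiltonian $H:[0,1]\times W\to\mathbb R$ such that $X_{H_t}=h_tR$ along $B$, with $h>0$.

Write $\mu$ for the Robbin–Salamon index of a symplectic path. It equals the Conley–Zehnder index on nondegenerate paths. The boundary is *strongly index-definite* if there are a symplectic trivialization $\epsilon$ of $\xi$ and constants $c>0$, $d\in\mathbb R$ such that every Reeb arc $\gamma$ of length $T$ satisfies $|\mu(\gamma;\epsilon)|\ge cT+d$.

**Theorem.** *Let $\tau$ be a Hamiltonian twist map of $W$, and suppose that $SH_*(W)$ is infinite dimensional. If $n\ge2$, suppose that $c_1(W)|_{\pi_2(W)}=0$ and that $(B,\alpha)$ is strongly index-definite. Then the number of fixed points of $\tau^k$ in $\operatorname{int}W$ tends to infinity as $k\to\infty$.*

*In particular, if the fixed points of $\tau$ are isolated, then every sufficiently large prime is the minimal period of an interior periodic point.*

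The last sentence gives Theorem A of [MvK].

### The grading

As in [MvK, §3.3], symplectic homology has $\mathbb Z/2$ coefficients and is $\mathbb Z$-graded by the Conley–Zehnder index. Thus each loop carries a homotopy class of symplectic trivializations of $T\widehat W$, depending continuously on the loop. The hypothesis on $c_1$ serves only to set up this grading. One may use all loops, or only those in chosen free homotopy classes, such as the contractible ones. The proof is the same.

For $n\ge2$, the degree of an orbit in $E$ is computed with the trivialization $\epsilon$ from the hypothesis, completed by $(\partial_r,R)$. This is the sense in which the theorem is proved in [MvK]. That paper grades by a global trivialization, and identifies the degree with the $\epsilon$-index in its Lemma 3.15 and in the proof of Theorem A. Neither proof treats a boundary trivialization unrelated to the grading. The agreement is automatic when $c_1(W)=0$ and $H^1(B;\mathbb Z)=0$, for instance for the domains in cotangent bundles of simply connected manifolds in [MvK, Theorem B].

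For $n=1$ the hypotheses do not involve the grading, and we choose one in §3.

### Previous work

The only earlier proof I know is the original one [MvK]. It has four parts.

1. The Hamiltonian is extended to one that is linear at infinity, using a Taylor expansion, Seeley's extension theorem and cutoffs.
2. Index growth is proved for this extension. This needs a computation of the linearized vector field, scaling estimates for the cutoffs, an index estimate in a subgroup of $Sp(2n)$, and a stability lemma of Ustilovsky (Lemma 4.5 and Appendix E there).
3. After a perturbation on the collar, the contributions of the iterated fixed points are controlled by local Floer homology and a spectral sequence.
4. Surfaces are treated separately, using free homotopy classes and a computation of their symplectic homology.

Moreno and Limoge [ML] adapt this scheme to Lagrangian chords. In [LM] they keep the extension and replace index growth by action growth. The main theorem of [LM] concerns maps whose twisting speed tends to infinity at the boundary, so it does not contain the theorem above.

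### What is new

The contribution is the proof. Parts 1 and 2 are replaced by two observations.

* A Lagrangian subspace containing $R$ is moved along the same path by every reparametrization of the Reeb flow.
* One can fix the iterate first and choose the slope at infinity afterwards. Near $B$, continuity then controls the index. Away from $B$, a large slope dominates whatever the extension does.

Part 3 is replaced by a limit of nondegenerate orbits, and part 4 by a choice of trivialization.

The plan of discarding the orbits in $E$ by their index is due to [MvK], and Lemma 5 below reproves their Lemma 3.15. The use of index bounds under perturbation, together with prime iterates, goes back to Salamon and Zehnder [SZ]. The winding number in §3 is Arnold's [A]. No result of [MvK], [ML] or [LM] is used.

## 2. Standard facts

A *slope* is a number $S>0$ that is not the period of a closed Reeb orbit. The periods form a null set, so there are arbitrarily large slopes. A *Hamiltonian of slope $S$* is a $C^2$ function $K:\mathbb R/\mathbb Z\times\widehat W\to\mathbb R$ that equals $Sr+\mathrm{const}$ outside a compact set. An *orbit* of $K$ always means a 1-periodic orbit.

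**(F1) Floer homology** ([V]; [S, §3]). A smooth nondegenerate Hamiltonian of slope $S$ has finitely many orbits. They generate a complex graded by $\mu$, whose homology $HF_*(S)$ depends only on $S$. By definition, $SH_*(W)=\varinjlim_S HF_*(S)$.

**(F2) Generic nondegeneracy** (see e.g. [SZ]). Let $K$ be smooth of slope $S$, and let $U$ be a relatively compact open set containing its degenerate orbits. Then $K$ can be made nondegenerate by an arbitrarily $C^2$-small smooth perturbation supported in $U$.

Smoothing first, we see that every Hamiltonian $K$ of slope $S$ is a $C^2$-limit of smooth nondegenerate Hamiltonians $K_i$ that agree with $K$ outside a fixed compact set. We call $(K_i)$ an *approximating sequence*.

**(F3) The Robbin–Salamon index** [RS, §§2, 3, 5]. The index $\mu(\Lambda_t,V)$ of a path of Lagrangian subspaces of $\mathbb C^n$, relative to a fixed Lagrangian $V$, is additive under concatenation and direct sums. It is invariant under homotopies with fixed endpoints and under a symplectic change of coordinates. On loops it is the Maslov index. For $0<\theta<\pi$, the path $e^{it\theta}\mathbb R$, $0\le t\le1$, has index $\frac12$ relative to $\mathbb R$. For a symplectic path $\Phi$ starting at the identity,
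$$\mu(\Phi)=\mu(\operatorname{Gr}\Phi_t,\text{diagonal}),\qquad \mu(\Phi_t\Lambda,\Lambda)=\mu(\operatorname{Gr}\Phi_t,\Lambda\times\Lambda).$$

## 3. Winding of Lagrangian subspaces

For a Lagrangian $\Lambda=U\mathbb R^n\subset\mathbb C^n$ with $U$ unitary, put $\det^2\Lambda=(\det U)^2$. The *winding* $w(\Lambda_t)\in\mathbb R$ of a continuous path of Lagrangians is the total change of $\frac1{2\pi}\arg\det^2\Lambda_t$. It depends continuously on the path. It is additive under concatenation and direct sums, and invariant under homotopies with fixed endpoints. On loops it is the Maslov index.

Put $\kappa=5n$. The following comparison is well known, and we include its proof.

**Lemma 1.** *For every path $\Phi_t$ in $Sp(2n)$ starting at the identity and every Lagrangian $\Lambda$,*
$$|\mu(\Phi)-w(\Phi_t\Lambda)|\le\kappa .$$

*Proof.* We claim that $|\mu(\Lambda_t,V)-w(\Lambda_t)|\le n$ for every path $\Lambda_t$ and every $V$. After a unitary change of coordinates, $V=\mathbb R^n$. Every Lagrangian is the endpoint of a path
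$$O\operatorname{diag}(e^{it\theta_1},\dots,e^{it\theta_n})\,\mathbb R^n,\qquad 0\le t\le 1,$$
with $O$ real orthogonal and $0\le\theta_j<\pi$. On such a path, $\mu=\frac12\#\{j:\theta_j>0\}$ and $w=\sum\theta_j/\pi$ differ by at most $n/2$. Two such paths close $\Lambda_t$ to a loop, on which $\mu=w$. This proves the claim.

Applied twice to the path $\operatorname{Gr}\Phi_t$, the claim and (F3) give $|\mu(\Phi)-\mu(\Phi_t\Lambda,\Lambda)|\le4n$. Now apply it to $\Phi_t\Lambda$. ∎

**A frame over $E$.** We first choose a symplectic trivialization $e$ of $TW|_B$.

If $n\ge2$, take $e=(\partial_r,R)\oplus\epsilon$.

If $n=1$, choose a symplectic trivialization of $TW$ in which every boundary circle has nonzero turning number. This is possible: by the Poincaré–Hopf theorem and its converse, any integers with sum $\chi(W)$ occur as the turning numbers. If there is one boundary circle, then $\chi(W)$ is odd. If there are several, we can choose all the summands nonzero. We grade $SH_*(W)$ by this trivialization and let $e$ be its restriction to $B$.

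Extend $e$ over $E$ by $e_{(r,b)}=r^{-1/2}\,dm_r\circ e_{(1,b)}$, where $m_r(s,b)=(rs,b)$. This is a symplectic trivialization. All windings and indices over $E$ are measured in it.

**Reeb paths.** Let $\mathcal G$ be the compact space of all Lagrangian subspaces $\Lambda\subset T_bW$, $b\in B$, that contain $R$. Each of them lies in $T_bB$ and splits as $\mathbb RR\oplus(\Lambda\cap\xi)$. Let $\Lambda^r\subset T_{(r,b)}E$ be the copy of $\Lambda$ tangent to $\{r\}\times B$. In the frame $e$, the subspace $\Lambda^r$ does not depend on $r$.

A *Reeb path* is a path $s\mapsto d\rho^s\Lambda$, $s_0\le s\le s_1$, with $\Lambda\in\mathcal G$. Its *length* is $s_1-s_0$.

**Lemma 2.** *For every $M$ there is $\ell(M)>0$ such that every Reeb path of length at least $\ell(M)$ has $|w|>M$.*

*Proof.* Let $n\ge2$. The vector $R$ is constant in the frame $e$, so $w$ is the winding of $d\rho^s(\Lambda\cap\xi)$ in the frame $\epsilon$. By Lemma 1, a Reeb path of length $T$ has $|w|\ge cT+d-\kappa$.

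Let $n=1$. A Reeb path consists of the tangent lines along a boundary circle. Each full circuit adds twice the turning number, which is nonzero. An incomplete circuit adds a bounded amount. ∎

## 4. The extension

Put $a=\min h>0$. Extend $H$ in any way to a compactly supported $C^2$ Hamiltonian on $\widehat W$. Reparametrize time so that $H_t=0$ for $t$ near $0$ and $1$, and continue periodically in $t$.

The resulting flow $\phi^t$, $t\in\mathbb R$, preserves $B$, and hence preserves $W$ and $E$. For integers $k$ we have $\phi^{t+k}=\phi^t\circ\phi^k$ and $\phi^k|_W=\tau^k$.

By the twist condition, on $B$ we have
$$\phi^t(b)=\rho^{\sigma_t(b)}(b),\qquad \sigma_t(b)=\int_0^t\alpha(X_{H_s})(\phi^s(b))\,ds .$$
The function $\sigma_t(b)$ is $C^1$ in $b$ and nondecreasing in $t$. It increases by at least $a$ between consecutive integer times. For $Y\in T_bB$, differentiation gives
$$d\phi^t(Y)=d\rho^{s}(Y)+d\sigma_t(Y)\,R,\qquad s=\sigma_t(b).$$
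If $\Lambda\in\mathcal G$ lies over $b$, then $d\rho^s\Lambda$ contains $R$. It therefore contains $d\phi^t\Lambda$, and the two have the same dimension. Hence
$$d\phi^t\Lambda=d\rho^{s}\Lambda,\qquad s=\sigma_t(b).\tag{1}$$

**Proposition 3.** *Let $M>0$ and let $k\ge\ell(M+\kappa+1)/a$ be an integer. For every sufficiently large slope $S$ there is a Hamiltonian $K$ of slope $S$ such that:*

1. *the flow of $K$ preserves $W$ and $E$, and its time-one map equals $\tau^k$ on $W$;*
2. *every orbit of $K$ in $E$ has $|\mu|>M$.*

*Proof.* For $r\ge1$ and $\Lambda\in\mathcal G$, let $v(r,\Lambda)$ be the winding of the path
$$d\phi^t\Lambda^r,\qquad -k\le t\le0 .$$
The function $v$ is continuous on $[1,\infty)\times\mathcal G$, and it vanishes for large $r$ because $H$ has compact support. So there are $D,\delta>0$ with
$$|v|\le D,\qquad |v(r,\Lambda)-v(1,\Lambda)|\le1\quad\text{for }r\le1+\delta .\tag{2}$$

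Let $S\ge\ell(M+\kappa+D)$ be a slope. Choose a smooth function $f$ on $\widehat W$ that vanishes on $W$ and depends only on $r$ in $E$, with
$$f'\ge0,\qquad f'(r)=S\quad\text{for }r\ge1+\delta .$$
Let $\psi^t$ be its flow. The isotopy $\psi^t\circ\phi^{kt}$, $0\le t\le1$, is generated by
$$K_t=f+kH_{kt}\circ\psi^{-t}.$$
This function is $C^2$. It equals $f$ for $t$ near $0$ and $1$, and also outside a compact set. So $K$ is a Hamiltonian of slope $S$, and it has the first property.

Consider an orbit of $K$ starting at $x\in E$, and write $\phi^k(x)=(r,b)$. Choose $\Lambda\in\mathcal G$ over $b$ and put $\Lambda_0=d\phi^{-k}\Lambda^r\subset T_xE$. By Lemma 1 it suffices to show that the winding $w_0$ of the path $d(\psi^t\circ\phi^{kt})\Lambda_0$ satisfies $|w_0|>M+\kappa$.

This path is the diagonal of the square
$$(s,t)\longmapsto d(\psi^s\circ\phi^{kt})\Lambda_0,\qquad (s,t)\in[0,1]^2,$$
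which lies over $E$. Deform the diagonal to the side $s=0$ followed by the side $t=1$. The first side has winding $v(r,\Lambda)$. The second side is $d\psi^s\Lambda^r$. Since $\Lambda^r$ is tangent to the level $\{r\}\times B$, this equals $(d\rho^{sf'(r)}\Lambda)^r$. Therefore
$$w_0=v(r,\Lambda)+u,$$
where $u$ is the winding of the Reeb path $d\rho^s\Lambda$, $0\le s\le f'(r)$.

*Case $r\ge1+\delta$.* This Reeb path has length $S$, so $|u|>M+\kappa+D$. By (2), $|w_0|>M+\kappa$.

*Case $r\le1+\delta$.* By (1), the number $v(1,\Lambda)+u$ is the winding of the single Reeb path
$$d\rho^s\Lambda,\qquad \sigma_{-k}(b)\le s\le f'(r).$$
Its length is at least $ak\ge\ell(M+\kappa+1)$, so $|v(1,\Lambda)+u|>M+\kappa+1$. By (2), again $|w_0|>M+\kappa$. ∎

## 5. Proof of the theorem

**Lemma 4.** *Let $(K_i)$ be an approximating sequence for a Hamiltonian $K$ of slope $S$. Suppose that each $K_i$ has an orbit $x_i$ of index $j$. Then a subsequence of the $x_i$ converges to an orbit $x$ of $K$ with $|\mu(x)-j|\le2\kappa$.*

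*Proof.* Beyond a fixed level of $r$, all the flows preserve $r$ and have no orbits. So the $x_i$ lie in a fixed compact set, and we may assume that $x_i(0)$ converges.

The vector fields converge in $C^1$. Hence the $x_i$ converge uniformly to an orbit $x$ of $K$, and the linearized flows along them converge as well. The trivializations defining the grading can be chosen along the $x_i$ so that they converge to one along $x$. The resulting symplectic paths $\Phi^i$ converge uniformly to the path $\Phi$ of $x$. Thus $w(\Phi^i_t\mathbb R^n)\to w(\Phi_t\mathbb R^n)$. Apply Lemma 1 to $\Phi^i$ and to $\Phi$. ∎

**Lemma 5.** *Each $SH_j(W)$ is finite dimensional.*

*Proof.* Fix a slope $L\ge\ell(|j|+3\kappa)$. By (F2) there is a smooth nondegenerate Hamiltonian $G$ that equals $Lr$ on $E$. Let $N$ be its number of orbits. They all lie in $\operatorname{int}W$.

For a slope $S>L$, put $K=G+g(r)$, where $g$ is smooth, vanishes on $W\cup\{r\le2\}$, has $g'\ge0$, and has $g'=S-L$ for large $r$. Along an orbit of $K$ in $E$, the linearized flow moves a subspace $\Lambda^r$ along a Reeb path of length $L+g'(r)\ge L$. By Lemmas 1 and 2, such an orbit has $|\mu|>|j|+2\kappa$.

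By (F2) there is an approximating sequence with $K_i=K$ on $W$. Its flows preserve $W$ and $E$. By Lemma 4, for large $i$ the Hamiltonian $K_i$ has no orbit of index $j$ in $E$. So $\dim HF_j(S)\le N$. This holds for all slopes $S>L$, and hence $\dim SH_j(W)\le N$. ∎

*Proof of the Theorem.* Fix $m\ge1$. Since $SH_*(W)$ is infinite dimensional, Lemma 5 shows that it is nonzero in infinitely many degrees. Choose such degrees $j_1,\dots,j_m$, any two of which differ by more than $4\kappa$. Put
$$M=\max_\nu|j_\nu|+2\kappa ,$$
and let $k\ge\ell(M+\kappa+1)/a$ be any integer.

Choose a slope $S$ so large that Proposition 3 applies and $HF_{j_\nu}(S)\ne0$ for all $\nu$. Let $K$ be the Hamiltonian of that proposition. By (F1), each member of an approximating sequence for $K$ has an orbit of index $j_\nu$. By Lemma 4, $K$ has orbits $x_1,\dots,x_m$ with
$$|\mu(x_\nu)-j_\nu|\le2\kappa .$$

These orbits have different indices, so they have different starting points. They satisfy $|\mu(x_\nu)|\le M$, so none of them starts in the invariant set $E$. Their starting points are therefore $m$ distinct fixed points of $\tau^k$ in $\operatorname{int}W$. This proves the first assertion.

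If the fixed points of $\tau$ are isolated, then there are finitely many, because $W$ is compact. So for every sufficiently large prime $p$, some interior fixed point of $\tau^p$ is not fixed by $\tau$. Its minimal period is $p$. ∎

## References

[A] V. I. Arnold, *On a characteristic class entering into conditions of quantization*, Funct. Anal. Appl. 1 (1967), 1–13.

[LM] A. Limoge and A. Moreno, *A Poincaré–Birkhoff theorem for $C^0$-Hamiltonian maps*, arXiv:2506.10545.

[ML] A. Moreno and A. Limoge, *A relative Poincaré–Birkhoff theorem*, arXiv:2408.06919.

[MvK] A. Moreno and O. van Koert, *A generalized Poincaré–Birkhoff theorem*, J. Fixed Point Theory Appl. 24 (2022), Paper No. 32; arXiv:2011.06562. Numbering refers to the arXiv version.

[RS] J. Robbin and D. Salamon, *The Maslov index for paths*, Topology 32 (1993), 827–844.

[SZ] D. Salamon and E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992), 1303–1360.

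[S] P. Seidel, *A biased view of symplectic cohomology*, Current Developments in Mathematics 2006, International Press, 2008, 211–253.

[V] C. Viterbo, *Functors and computations in Floer homology with applications, I*, Geom. Funct. Anal. 9 (1999), 985–1033.
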